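\documentclass{article}
\usepackage{amsmath}

\newcommand{\ord}{\mathrm{ord}\,}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\Zer}{\mathrm{Zer}\,}
\newcommand{\ch}{\mathrm{Char}\,}
\newcommand{\cont}{\mathrm{cont}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Lemma}[Theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\begin{document}
\title{A short proof of the decomposition of the higher order polars of a plane branch
\footnotetext{2020 {\it Mathematics Subject Classification:\/} Primary 32S05; Secondary 14H20.\\
Key words and phrases: plane branch, higher order polar, initial polynomial, threshold semi-root.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent In \cite{Forum} Garc\'{\i}a Barroso and Gwo\'zdziewicz refined Casas-Alvero's factorization of the higher order polars of a plane branch and counted their threshold semi-roots. We give a short proof of the whole theorem. The factors of the polar are read off by comparing two factorizations of a polynomial in one variable.
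\end{abstract}

\section{Introduction}

\noindent In \cite{Merle} Merle grouped the branches of the polar curve of an irreducible $f\in\bC[[x,y]]$ according to their contact with $f$, and computed the multiplicity of each group. Casas-Alvero \cite{Casas} did the same for the higher order polars $\partial^kf/\partial y^k$. In \cite[Theorem 6.2]{Forum} Garc\'{\i}a Barroso and Gwo\'zdziewicz split each of his groups in two. The second part consists of the {\em threshold semi-roots}, whose number and characteristic depend only on $k$ and on the characteristic of $f$. Their theorem was later extended to quasi-ordinary polynomials in \cite{QO}, by means of Kuo-Lu trees, Eggers trees and resultants. For generic branches it was made more precise in \cite{GGM}.

\medskip

\noindent The proof in \cite{Forum} first counts the Newton-Puiseux roots of the polar in all the pseudo-balls attached to $f$. It then assembles these roots into branches with the help of three properties of the contact. It also needs the roots of the derivatives of $(z^n-1)^e$, which it locates by an analysis of four cases.

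\medskip

\noindent In this note we simplify both parts of the argument. First, we fix one root of $f$ and work with the irreducible factors of the polar from the start. For each characteristic exponent of $f$, a branch $g$ has an {\em initial polynomial}, which is a power of $z$ or of a binomial. When it is not constant, its exponent determines $\ord g(0,y)$ (Lemma~\ref{branch}). Unique factorization in $\bC[z]$ then gives at once the contacts, the orders and the number of threshold semi-roots. No roots have to be counted or regrouped, and pseudo-balls are not needed. Second, the $n$th power of every derivative of $(z^n-1)^e$ is a polynomial in $z^n$. Applying Rolle's Theorem to that polynomial removes the case analysis (Lemma~\ref{Rolle}). The only result on curves that we use without proof is the Newton-Puiseux Theorem. In particular the results of Merle and Casas-Alvero are not assumed.

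\medskip

\noindent The tools themselves are not new. Initial polynomials are the edge polynomials of Newton's method, and the study of polars through Puiseux roots goes back to Kuo and Lu \cite{K-L}. The differentiation rule (\ref{chain}) is the step we share with \cite[Lemma 3.1]{Forum}; we derive it as in \cite[Section 4]{QO}. That section also gives the shape of the initial polynomial of an irreducible series, without the value of the exponent. Related branch by branch arguments are found in \cite{Wall} for the first polar and in \cite{GGM} for generic branches. The statement of Lemma~\ref{Rolle} comes from \cite[Section 5]{Forum}, and the substitution $w=z^n$ is a classical device for polynomials with rotational symmetry (see for instance \cite{Walsh}).

\section{Puiseux series and branches}

\noindent All Puiseux series $\gamma=\sum_r a_rx^r$ below have positive order, and $\gamma=0$ is allowed. The {\em index} of $\gamma$ is the least common denominator of the exponents occurring in it. Read the terms of $\gamma$ by increasing degree. The {\em characteristic exponents} $q_1<\cdots<q_h$ are the exponents at which the index of the partial sum grows. Thus the characteristic exponents up to $r$ depend only on which exponents up to $r$ occur in $\gamma$.

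If $b_0$ is the index of $\gamma$ and $q_i=b_i/b_0$, then $(b_0,\ldots,b_h)$ is the {\em characteristic} of $\gamma$. We put
\[
e_i=\gcd(b_0,\ldots,b_i),\qquad N_i=\frac{b_0}{e_i},\qquad n_i=\frac{e_{i-1}}{e_i}=\frac{N_i}{N_{i-1}} .
\]
We have $N_0=1$, and at the exponent $q_i$ the index of the partial sum passes from $N_{i-1}$ to $N_i$.

\medskip

\noindent Set $\sigma\gamma=\sum_r \exp(2\pi\sqrt{-1}\,r)\,a_rx^r$. The map $\sigma$ is additive and preserves the order. Moreover $\sigma^j\gamma=\gamma$ if and only if the index of $\gamma$ divides $j$.

\medskip

\noindent For $g\in\bC[[x,y]]$ we write $m(g)=\ord g(0,y)$. By a {\em branch} we mean an irreducible $g$ with $m(g)<\infty$. The {\em Newton-Puiseux Theorem} (see \cite[Section 3]{Hefez}) states that the set $\Zer g$ of Puiseux roots of a branch $g$ is nonempty, and that every $\gamma\in\Zer g$ has index $m(g)$ and satisfies
\begin{equation}\label{NP}
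g=\mbox{unit}\cdot\prod_{j=0}^{m(g)-1}(y-\sigma^j\gamma).
\end{equation}
The characteristic of $g$ and its set $\ch g$ of characteristic exponents are those of $\gamma$.

The {\em contact} $\cont(f,g)$ of two branches is the largest order of the difference between a root of $f$ and a root of $g$. Since $\sigma$ permutes both $\Zer f$ and $\Zer g$ cyclically, for any fixed $\alpha\in\Zer f$ we have
\begin{equation}\label{cont}
\cont(f,g)=\max\{\ord(\alpha-\gamma):\gamma\in\Zer g\}.
\end{equation}

\section{Initial polynomials of branches}

\noindent From now on $f$ is a branch of characteristic $(b_0,\ldots,b_h)$, and the numbers $q_i,e_i,N_i,n_i$ refer to $f$. We fix $\alpha\in\Zer f$. For $1\leq i\leq h$ write
\[
\alpha=\lambda_i+\kappa_ix^{q_i}+\cdots,\qquad \kappa_i\neq0,
\]
where $\lambda_i$ is the sum of the terms of degree less than $q_i$ and the dots stand for terms of higher degree in $x$. For polynomials, $P\sim Q$ means equality up to a nonzero constant factor.

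\medskip

\noindent The {\em $i$th initial polynomial} of a nonzero $g\in\bC[[x,y]]$ is the first nonzero coefficient $\ini_i\,g\in\bC[z]$ in the expansion
\[
g(x,\lambda_i+z\kappa_ix^{q_i})=(\ini_i\,g)(z)\,x^{\rho}+\cdots .
\]
It is multiplicative in $g$, and it is constant if $g$ is a unit. Differentiating the expansion $k$ times with respect to $z$ gives
\begin{equation}\label{chain}
\ini_i\,\frac{\partial^kf}{\partial y^k}\sim\frac{d^k}{dz^k}\,\ini_i\,f
\qquad\mbox{for } k\leq\deg\ini_i\,f .
\end{equation}

\begin{Lemma}\label{branch}
Let $g$ be a branch.
\begin{enumerate}
\item The polynomial $\ini_i\,g$ is nonconstant if and only if $\cont(f,g)\geq q_i$. It vanishes at $z=1$ if and only if $\cont(f,g)>q_i$.
\item If $\ini_i\,g$ is nonconstant, then $g$ has a root $\gamma=\lambda_i+u\kappa_ix^{q_i}+\cdots$ with $u\in\bC$, and
\[
\ini_i\,g\sim
\begin{cases}
z^{m(g)/N_{i-1}} & \mbox{if } u=0,\\
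(z^{n_i}-u^{n_i})^{m(g)/N_i} & \mbox{if } u\neq0.
\end{cases}
\]
In both cases the exponent is an integer.
\end{enumerate}
In particular $\ini_i\,f\sim(z^{n_i}-1)^{e_i}$.
\end{Lemma}

\begin{proof}
Substitute $y=\lambda_i+z\kappa_ix^{q_i}$ in (\ref{NP}). A root of the form $\lambda_i+u\kappa_ix^{q_i}+\cdots$ contributes the factor $\kappa_i(z-u)$ to $\ini_i\,g$. Any other root differs from $\lambda_i$ in a degree less than $q_i$, so it contributes a nonzero constant. Together with (\ref{cont}), this gives the first statement and the existence of $\gamma$.

The index $N_{i-1}$ of $\lambda_i$ divides the index $m(g)$ of $\gamma$. The root $\sigma^j\gamma$ contributes a linear factor exactly when $\sigma^j\lambda_i=\lambda_i$, that is, when $N_{i-1}$ divides $j$. The map $\sigma^{N_{i-1}}$ multiplies $x^{q_i}$ by $\zeta=\exp(2\pi\sqrt{-1}\,b_i/e_{i-1})$, which is a primitive $n_i$th root of unity because $\gcd(b_i,e_{i-1})=e_i$. Hence
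\[
\ini_i\,g\sim\prod_{0\leq l<m(g)/N_{i-1}}(z-\zeta^lu).
\]
This is the required formula for $u=0$. If $u\neq0$, the partial sum $\lambda_i+u\kappa_ix^{q_i}$ has index $N_i$. So $N_i$ divides $m(g)$, and $\zeta^l$ runs $m(g)/N_i$ times through the $n_i$th roots of unity. For $g=f$ take $\gamma=\alpha$, so that $u=1$.
\end{proof}

\section{Derivatives of a power of a binomial}

\noindent We write $[-k \bmod n]=n\lceil k/n\rceil-k$ for the remainder of $-k$ modulo $n$.

\begin{Lemma}\label{Rolle}
Let $n,e$ be positive integers and $P_k(z)=\frac{d^k}{dz^k}(z^n-1)^e$, where $0\leq k<ne$. Then
\[
P_k(z)\sim z^a(z^n-1)^b\prod_{l=1}^d(z^n-c_l),\qquad 0<c_1<\cdots<c_d<1,
\]
with $a=[-k \bmod n]$, $b=\max\{e-k,0\}$ and $d=\min\{e,k\}-\lceil k/n\rceil$.
\end{Lemma}

\begin{proof}
By the binomial formula, the monomials occurring in $P_k$ are exactly the $z^{nj-k}$ with $\lceil k/n\rceil\leq j\leq e$. So $P_k(z)=z^aQ(z^n)$, where $Q$ is a real polynomial of degree $e-\lceil k/n\rceil=b+d$ and $Q(0)\neq0$. It is therefore enough to prove:
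\begin{itemize}
\item[$(*_k)$] the $n$th roots of unity have multiplicity $\max\{e-k,0\}$ in $P_k$, and every other nonzero root $z_0$ of $P_k$ is simple with $z_0^n\in(0,1)$.
\end{itemize}
This is clear for $k=0$. Assume $(*_k)$. Then
\[
P_k(z)^n=H(z^n),\qquad\mbox{where } H(w)=w^aQ(w)^n
\]
is nonconstant and has all its roots in $[0,1]$. If $H$ has $t$ distinct roots, they account for $\deg H-t$ roots of $H'$, counted with multiplicity. Rolle's Theorem supplies the remaining $t-1$, one in each gap. Thus a root of $H'$ which is not a root of $H$ is simple and lies in $(0,1)$. Differentiating we obtain
\[
P_k(z)^{n-1}P_{k+1}(z)=z^{n-1}H'(z^n).
\]
Hence a nonzero root $z_0$ of $P_{k+1}$ which is not a root of $P_k$ is simple with $z_0^n\in(0,1)$. At each root of $P_k$ differentiation lowers the multiplicity by one, so the simple roots of $P_k$ disappear. This proves $(*_{k+1})$.
\end{proof}

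\section{Decomposition of the higher order polars}

\noindent We can now prove \cite[Theorem 6.2]{Forum}. Its first item is \cite[Theorem 3.1]{Casas}.

\begin{Theorem}\label{main}
Let $f\in\bC[[x,y]]$ be irreducible of characteristic $(b_0,\ldots,b_h)$. Let $1\leq k<b_0$, and define $i_k$ by $e_{i_k}\leq k<e_{i_k-1}$. There is a factorization in $\bC[[x,y]]$
\[
\frac{\partial^kf}{\partial y^k}=\Gamma^{(1)}\cdots\Gamma^{(i_k)},\qquad \Gamma^{(i)}=\Gamma^{(i)}_1\Gamma^{(i)}_2,
\]
such that for $1\leq i\leq i_k$:
\begin{enumerate}
\item Every irreducible factor of $\Gamma^{(i)}$ has contact $b_i/b_0$ with $f$, and
\[
\ord\Gamma^{(i)}(0,y)=
\begin{cases}
\bigl(\frac{b_0}{e_i}-\frac{b_0}{e_{i-1}}\bigr)k & \mbox{if } i<i_k,\\[2pt]
b_0-\frac{b_0}{e_{i-1}}k & \mbox{if } i=i_k.
\end{cases}
\]
\item If $g$ is an irreducible factor of $\Gamma^{(i)}_1$, then its first $i-1$ characteristic exponents are those of $f$, and $\frac{b_i}{b_0}\notin\ch g$. If $g$ is an irreducible factor of $\Gamma^{(i)}_2$, then $\ch g=\bigl\{\frac{b_1}{b_0},\ldots,\frac{b_i}{b_0}\bigr\}$.
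\item $\ord\Gamma^{(i)}_1(0,y)=\frac{b_0}{e_{i-1}}\,[-k \bmod n_i]$.
\item $\ord\Gamma^{(i)}_2(0,y)=\frac{b_0}{e_i}\bigl(\min\{e_i,k\}-\lceil k/n_i\rceil\bigr)$.
\item The number of irreducible factors of $\Gamma^{(i)}_2$ is $\min\{e_i,k\}-\lceil k/n_i\rceil$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Since $m(\partial^kf/\partial y^k)=b_0-k>0$, we can write $\partial^kf/\partial y^k=g_1\cdots g_s$ as a product of branches, possibly with repetitions. Fix $i\leq i_k$. Then $k<e_{i-1}=\deg\ini_i\,f$, so (\ref{chain}) and the two lemmas give
\begin{equation}\label{key}
\prod_{j=1}^s\ini_i\,g_j\;\sim\;\frac{d^k}{dz^k}(z^{n_i}-1)^{e_i}\;\sim\;z^a(z^{n_i}-1)^b\prod_{l=1}^d(z^{n_i}-c_l),
\end{equation}
where $a=[-k \bmod n_i]$, $b=\max\{e_i-k,0\}$ and $d=\min\{e_i,k\}-\lceil k/n_i\rceil$.

By Lemma~\ref{branch}, each nonconstant $\ini_i\,g_j$ is, up to a constant, a power of just one of the pairwise coprime polynomials $z$, $z^{n_i}-1$, $z^{n_i}-c_l$. Moreover $\cont(f,g_j)=q_i$ exactly when this polynomial is $z$ or some $z^{n_i}-c_l$. Let $\Gamma^{(i)}_1$ be the product of the $g_j$ corresponding to $z$, and let $\Gamma^{(i)}_2$ be the product of those corresponding to the $z^{n_i}-c_l$. Then $\Gamma^{(i)}=\Gamma^{(i)}_1\Gamma^{(i)}_2$ is the product of all the $g_j$ having contact $q_i$ with $f$. We now compare exponents in (\ref{key}), using the second statement of Lemma~\ref{branch}.

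\medskip

\noindent The exponent of $z$ gives $m(\Gamma^{(i)}_1)=N_{i-1}a$. Each branch of $\Gamma^{(i)}_1$ has a root whose terms of degree at most $q_i$ add up to $\lambda_i$. So its characteristic exponents up to $q_i$ are exactly $q_1,\ldots,q_{i-1}$.

\medskip

\noindent Each $z^{n_i}-c_l$ has exponent one. Therefore it comes from exactly one $g_j$, and $m(g_j)=N_i$. Hence $\Gamma^{(i)}_2$ is a product of $d$ distinct branches and $m(\Gamma^{(i)}_2)=N_id$. Such a branch has a root $\lambda_i+u\kappa_ix^{q_i}+\cdots$ with $u\neq0$, so its first characteristic exponents are $q_1,\ldots,q_i$. There are no others, because the index $m(g_j)=N_i$ is already reached at $q_i$. This proves items 2--5.

\medskip

\noindent Taking degrees in (\ref{key}) we get $a+n_id=e_{i-1}-k-n_ib$. Multiplication by $N_{i-1}$ yields
\[
m(\Gamma^{(i)})=(b_0-kN_{i-1})-\max\{b_0-kN_i,0\}.
\]
The maximum is $b_0-kN_i$ for $i<i_k$ and $0$ for $i=i_k$, which proves item 1. The sum of these numbers over $1\leq i\leq i_k$ telescopes to $b_0-k=m(g_1\cdots g_s)$. Since no $g_j$ occurs in two of the $\Gamma^{(i)}$, every $g_j$ occurs in one of them. Thus $\partial^kf/\partial y^k=\Gamma^{(1)}\cdots\Gamma^{(i_k)}$.
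\end{proof}

\medskip

\noindent The branches of $\Gamma^{(i)}_2$ are $i$-threshold semi-roots of $f$ in the terminology of \cite{Forum}. The proof puts them in bijection with the numbers $c_1,\ldots,c_d$.

\begin{Remark}
The proof works over any algebraically closed field $\bK$ of characteristic zero. The roots of unity defining $\sigma$ and the numbers $c_l$ are algebraic, so an embedding of the field of algebraic numbers into $\bK$ carries over both $\sigma$ and the factorization of Lemma~\ref{Rolle}. In the proof of Theorem~\ref{main} we used only that $0,1,c_1,\ldots,c_d$ are distinct.
\end{Remark}

\begin{Example}
The branch $f=(y^2-x^3)^3-x^{10}$ has the root $\alpha=x^{3/2}+\frac12x^{11/6}+\cdots$ and characteristic $(6,9,11)$. For $k=2$ we have $i_k=2$, and the polynomials in (\ref{key}) are
\[
\frac{d^2}{dz^2}(z^2-1)^3\sim(z^2-1)\Bigl(z^2-\frac15\Bigr)\quad(i=1),\qquad
\frac{d^2}{dz^2}(z^3-1)\sim z\quad(i=2).
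\]
They predict one threshold semi-root of characteristic $(2,3)$, and a factor $\Gamma^{(2)}_1$ with $m(\Gamma^{(2)}_1)=2$ and contact $11/6$ with $f$. Indeed $\partial^2f/\partial y^2=6(5y^2-x^3)(y^2-x^3)$, and we may take $\Gamma^{(1)}_2=5y^2-x^3$ and $\Gamma^{(2)}_1=6(y^2-x^3)$.
\end{Example}

\end{document}
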